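\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\area}{area}

\title{Strings of long thick and dominants need logarithmic breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A theorem of Rees asserts that every Teichm\"uller geodesic carries a chain of intersecting long, thick and dominant pieces, with bounded breaks between consecutive pieces. We show that this is false, by an explicit family of examples in genus two. We then prove what remains true. The breaks can be bounded along all but an arbitrarily small proportion of any geodesic segment. Along the whole of a segment of length $T$ they can be kept to $O(\log T)$, and this order is best possible.
\end{abstract}
\maketitle

\section{Introduction}

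A Teichm\"uller geodesic can spend most of its time in the thin part of Teichm\"uller space, where disjoint subsurfaces move almost independently. One way to describe it is to record which subsurfaces are moving, and when. Masur and Minsky \cite{M-M} developed the combinatorial form of this idea, and Rafi \cite{Raf1,Raf2} related it to the flat geometry along the geodesic. Rees \cite{R1} introduced \emph{long, thick and dominant} pieces, or ltd's. Such a piece is a flat cylinder of large modulus, or a subsurface which for a long time stays thick and has boundary much smaller than itself.

The main theorem of \cite{R3} says that every long geodesic segment carries a chain of ltd's, each intersecting the next and each of definite area, with breaks of bounded length between them. It revises a step in Rees's approach \cite{R2} to the Ending Lamination Theorem. I know of no later proof or correction.

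This paper began as an attempt to simplify the proof. That cannot be done at full strength, because \emph{the theorem is false}, even without the condition on area (\ref{thmA}). The reason is easy to picture. Two strings of cylinders run side by side. The first starts with all the area and the second ends with all of it. Area passes across in about $n/2$ small instalments, and an instalment of size $1/n$ takes time of order $\log n$ to arrive. A chain has to change strings somewhere, and there it has a long break.

Two positive statements replace the theorem. All its conclusions hold if an arbitrarily small proportion of the segment may be skipped (\ref{thmB}). This has a very short proof. With more work, the skipped proportion decays exponentially in the permitted length of a break, so that nothing need be skipped once breaks of length $O(\log T)$ are allowed (\ref{thmC}). The example shows that $\log T$ is the right order. No lemma of \cite{R1,R2,R3} is assumed. I have not examined whether these statements suffice for \cite{R2}. The Ending Lamination Theorem itself, proved independently in \cite{B-C-M}, is not affected.

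Several ideas are borrowed. Two interleaved families of heavily twisted loops were used by Leininger, Lenzhen and Rafi \cite{L-L-R}, in a construction similar to Gabai's \cite{G}, to produce non-uniquely ergodic laminations. The example follows that pattern, with a constant twist, and is built from the parallelogram decompositions studied by Nguyen \cite{N}. The plan of making all the ltd's contain one point is Rees's, and Lemma \ref{stable} is a form of her pigeonhole argument \cite[3.4]{R3}. The annuli in \ref{local} are of the expanding kind used by Minsky \cite{Mi} and Rafi.

\section{Teichm\"uller space}

This section fixes notation and states the standard facts that we use.

\subsection{Surfaces and geodesics}\label{basic}
Let $S$ be an oriented hyperbolic surface of finite type. A \emph{loop} is an isotopy class of simple closed curves which are essential, that is, nontrivial and nonperipheral. A \emph{multicurve} is a possibly empty set of distinct disjoint loops. Its \emph{gaps} are its complementary components, and its \emph{pieces} are its loops and its gaps. Two loops or gaps are \emph{disjoint} if they are distinct pieces of one multicurve. Otherwise they \emph{intersect}. In particular, a loop intersects itself.

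A Teichm\"uller geodesic is given by the flat surface $X$ of a quadratic differential, of area $1$ unless otherwise stated. At time $t$, horizontal lengths are multiplied by $e^t$ and vertical lengths by $e^{-t}$. Areas do not change. We identify geodesic segments with time intervals, and write $\Sigma$ for the set of zeros and punctures.

\subsection{Hyperbolic length}\label{hyp}
Let $l_t(\gamma)$ be the hyperbolic length of $\gamma$ at time $t$. Wolpert's inequality \cite{W} says that $l_t(\gamma)\le e^{2|t-t'|}l_{t'}(\gamma)$. By the collar lemma \cite[Chapter 4]{Bu}, the primitive closed geodesics of length less than $1$ form a multicurve, and have disjoint collars of moduli at least $1/l_t(\gamma)$. Conversely, an annulus of modulus $m$ round $\gamma$ gives $l_t(\gamma)\le\pi/m$.

We also use the length--area inequality. If $Z\subset X$ is open, then by Cauchy--Schwarz any annulus of modulus $m$ has a core circle $\gamma^*$ with
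\begin{equation}\label{LA}
(\text{flat length of }\gamma^*\cap Z)^2\le \area(Z)/m .
\end{equation}

\subsection{Flat geometry}\label{flat}
The following facts are needed only in Section \ref{secC}.

(a) \emph{Nonpositive curvature} (see \cite{B-H}). A disc in $X$ with at most one puncture and perimeter $p$ has area at most $p^2$. An essential curve of length less than $p$ can be homotoped to any geodesic representative through curves of length less than $p$. If the representative passes through punctures, this is meant up to an arbitrarily small error. (To deal with punctures, take a branched double cover of the disc in the first statement. In the second, replace small discs about the punctures by half-infinite cylinders.)

(b) \emph{Distance to a finite set.} Let $f$ be the distance to a finite set $\Sigma'\supset\Sigma$. There is an integer $\Theta$, depending only on $S$ and a bound for $\#\Sigma'$, such that $\{f=w\}$ has length at most $\Theta w$, the set $\{f<w\}$ has area at most $\Theta w^2$, and $f$ has at most $\Theta$ critical values. Here the critical values are the values at the vertices, and the minima on the edges, of the Voronoi graph \cite{M-S}, whose size is bounded by Euler's formula. If $(w,Rw)$ contains no critical value, then $\{w<f<Rw\}$ is a union of annuli foliated by level curves. Each has modulus at least $(\log R)/\Theta$: after dividing the metric by $f$, it has width at least $\log R$ and area at most $\Theta\log R$.

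(c) \emph{First returns} \cite{St}. Let $I$ be an embedded horizontal segment. The vertical trajectories which leave either side of $I$, followed until they next meet $I$, form at most $N$ rectangles with disjoint interiors. The horizontal sides of these rectangles tile both sides of $I$.

Here $N$ depends only on $S$. Throughout, we take it large enough to bound also the number of pieces of a multicurve and the number of boundary circles of a gap.

\section{Long thick and dominants: definitions and statements}

\subsection{Good position and area}\label{regions}
A loop $\gamma$ is in \emph{good position} if it is a flat geodesic. Its flat length at time $t$ is then written $|\gamma|_t$. The good positions sweep out a maximal flat cylinder, whose interior $F(\gamma)$ may be empty. Any loop crossing $\gamma$ has length at least the height of this cylinder. Hence two cylinders with crossing cores have moduli whose product is at most $1$.

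For a gap $\alpha$, let $F(\alpha)$ be the interior of the smallest representative with boundary in good position \cite[\S3]{Raf2}. Let $|\partial\alpha|_t$ be the sum of the lengths of its boundary circles in this position. For a loop or gap, put $a'(\alpha)=\area F(\alpha)$.

The sets $F(\alpha)$ do not depend on $t$. Those belonging to the pieces of one multicurve are disjoint, and cover $X$ up to area zero. So \emph{if $F(\alpha)$ and $F(\beta)$ share a point, then $\alpha$ and $\beta$ intersect}.

\subsection{The ltd condition}\label{def}
Fix functions $\Delta,r,s:(0,\infty)\to(0,\infty)$ and a constant $K_0>0$. A gap $\alpha$ is \emph{long, $\nu$-thick and dominant} along a segment $\ell$ of length at least $2\Delta(\nu)$ if, for every $t\in\ell$:
\begin{itemize}
\item $l_t(\gamma)\ge\nu$ for every closed hyperbolic geodesic $\gamma$ in the interior of $\alpha$;
\item $l_t(\gamma)<r(\nu)$ for every boundary loop $\gamma$;
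\item $|\partial\alpha|_t^2\le s(\nu)a'(\alpha)$.
\end{itemize}
A loop $\alpha$ is \emph{$K_0$-flat} along $\ell$ if the modulus $a'(\alpha)/|\alpha|_t^2$ of $F(\alpha)$ is at least $K_0$ for every $t\in\ell$. Given $\nu_0>0$, we call $(\alpha,\ell)$ an \emph{ltd} if it is of the first kind with $\nu\ge\nu_0$, or of the second kind.

In place of $|\gamma|_t^2$, Rees uses the least area of an annulus of modulus $1$ round $\gamma$, and treats the two as interchangeable up to a bounded factor \cite[3.2]{R3}. This only rescales $s$ and $K_0$, which are arbitrary in our positive results. Her quantity is at least $|\gamma|_t^2$, by (\ref{LA}). So Theorem \ref{thmA} also holds in her normalisation, with $s<1/16$ in place of $s<1$, since a gap in genus two has at most four boundary circles.

\begin{lemma}\label{stable}
Given $\eta:(0,1]\to(0,1]$, there are $D_1$ and a finite set $V\subset(0,1]$, depending only on $S$, $\Delta$ and $\eta$, such that the following holds. The interior of any segment of length $D_1$ contains a segment $\ell$ of length $2\Delta(\nu)$, with $\nu\in V$, for which there is a multicurve $\Gamma$ satisfying, at every $t\in\ell$,
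$$l_t(\gamma)<\eta(\nu)\quad(\gamma\in\Gamma),\qquad l_t(\gamma)\ge\nu\quad(\gamma\notin\Gamma).$$
\end{lemma}

\begin{proof}
Put $\nu_1=1$ and $\nu_{k+1}=e^{-2\Delta(\nu_k)}\min(\nu_k,\eta(\nu_k))$, and let $V=\{\nu_1,\dots,\nu_{N+1}\}$. Let $J_{N+2}$ be the midpoint of the given segment, and let $J_k$ be the closed $\Delta(\nu_k)$-neighbourhood of $J_{k+1}$. Take $D_1$ greater than the length of $J_1$.

Let $n_k$ be the largest number of loops with $l_t<\nu_k$ at a single time $t\in J_k$. Then $N\ge n_1\ge\dots\ge n_{N+2}\ge0$, so $n_k=n_{k+1}$ for some $k$. Choose $t\in J_{k+1}$ and a multicurve $\Gamma$ realising $n_{k+1}$. Put $\nu=\nu_k$ and $\ell=[t-\Delta(\nu),t+\Delta(\nu)]\subset J_k$. By Wolpert's inequality, the $n_k$ loops of $\Gamma$ are shorter than $\min(\nu,\eta(\nu))$ throughout $\ell$. By the definition of $n_k$, no other loop is shorter than $\nu$ anywhere on $\ell$.
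\end{proof}

\subsection{Chains of ltd's}\label{claim}
A \emph{chain} is a finite sequence of ltd's $(\alpha_i,\ell_i)$ in which $\ell_i$ ends before $\ell_{i+1}$ starts and $\alpha_i$ intersects $\alpha_{i+1}$. The theorem of \cite[3.7]{R3} is the following assertion.

\begin{quote}
$(*)$ For every $S$ and $(\Delta,r,s,K_0)$ there are $\Delta_0,\delta_0,\nu_0>0$ such that every segment of length $T\ge\Delta_0$ has a chain, with all $a'(\alpha_i)\ge\delta_0$, for which every subsegment of length $\Delta_0$ meets some $\ell_i$.
\end{quote}

It fails for all sufficiently demanding parameters.

\begin{theorem}\label{thmA}
Let $S$ be closed of genus two. Suppose that $K_0>6$ and that, for all $\nu$,
$$s(\nu)<1,\qquad \Delta(\nu)>b(\nu):=\tfrac12\log(24+24/\nu).$$
For every $\nu_0>0$ there are geodesic segments, of arbitrarily large length $T$, on which every chain misses some subsegment of length $\frac15\log T$. Thus $(*)$ is false, even with its area condition omitted.
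\end{theorem}

In the next two theorems $S$ and $(\Delta,r,s,K_0)$ are arbitrary. The constants may depend on them, but not on the geodesic. The \emph{$D$-blocks} of $[0,T]$ are the intervals $[kD,(k+1)D]$ contained in it, for integers $k$.

\begin{theorem}\label{thmB}
For every $\varepsilon\in(0,1)$ there are $\Delta_0,\delta_0,\nu_0>0$ such that every segment $[0,T]$ with $T\ge\Delta_0$ has a chain for which:
\begin{itemize}
\item any two $\alpha_i$ intersect, and $a'(\alpha_i)\ge\delta_0$;
\item all but a proportion at most $\varepsilon$ of the $\Delta_0$-blocks contain some $\ell_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\delta_0=\varepsilon/N$. Apply \ref{stable} with
$$\eta(\nu)=\min\bigl(1,\ r(\nu),\ s(\nu)\delta_0/N^2,\ \delta_0/K_0\bigr),$$
and take $\Delta_0=D_1$ and $\nu_0=\min V$. In each block we obtain $\ell$, $\nu$ and $\Gamma$. By (\ref{LA}) with $Z=X$, we have $|\gamma|_t^2\le\eta(\nu)$ for $\gamma\in\Gamma$ and $t\in\ell$. So every piece $\alpha$ of $\Gamma$ with $a'(\alpha)\ge\delta_0$ is ltd along $\ell$. The sets $F(\alpha)$ for these pieces cover $X$ apart from area at most $\varepsilon$.

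Averaging over $X$, some point $\xi$ is left uncovered in at most a proportion $\varepsilon$ of the blocks. In each of the other blocks, choose the piece with $\xi\in F(\alpha)$. Any two of these intersect, by \ref{regions}.
\end{proof}

\begin{theorem}\label{thmC}
There are $c,D_0,\nu_0>0$ such that, whenever $T\ge D\ge D_0$, every segment $[0,T]$ has a chain for which:
\begin{itemize}
\item any two $\alpha_i$ intersect, and $a'(\alpha_i)\ge e^{-D}$;
\item all but a proportion at most $e^{-cD}$ of the $D$-blocks contain some $\ell_i$.
\end{itemize}
In particular, for large $T$, all the conclusions of $(*)$ hold with $\Delta_0=2c^{-1}\log T$ and $\delta_0=T^{-1/c}$, and with $\nu_0$ independent of $T$.
\end{theorem}

\section{The proof of Theorem \ref{thmA}}

\subsection{Idea of the proof}
For large odd $n$, we build a flat surface with cylinders $C_0,C_2,C_3,\dots,C_{n-2},C_n$, where $C_j$ is disjoint from $C_{j+1}$. There are times $t_j$, spaced at least $\frac12\log(n/9)$ apart, such that nothing except $C_j$ and $C_{j+1}$ can be ltd between $t_j$ and $t_{j+1}$. A chain with short breaks therefore preserves the parity of $j$. But there is no $C_1$ and no $C_{n-1}$, so it has to run from $C_0$ to $C_n$.

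The ltd conditions are invariant under scaling, so in this section we do not normalise the area.

\subsection{A recurrence}
Let $n\ge11$ be odd and let $M=4^{n+4}$. Define $y_0,\dots,y_n$ by $y_0=y_1=0$, $y_2=y_3=1$ and
\begin{equation}\label{rec}
y_{j+2}-y_{j+1}=My_j+y_{j-1}-y_{j-2}\qquad(2\le j\le n-2).
\end{equation}
Regard $y_j$ as a polynomial in $M$. By induction, the absolute values of its coefficients sum to at most $4^j$, and for $k\ge1$ the leading terms of $y_{2k}$ and $y_{2k+1}$ are $M^{k-1}$ and $kM^{k-1}$. So each equals its leading term up to a relative error of at most $1/256$. It follows that $(y_j)$ is nondecreasing, and
\begin{equation}\label{ratio}
\frac{y_{j+1}}{y_j}\ge\frac j3\quad(2\le j<n),\qquad \frac{y_{j+1}}{y_j}\ge\frac32\quad(3\le j<n).
\end{equation}

Put $x_j=y_{n-j}$ and $v_j=(x_j,y_j)\in\mathbb R^2$. The recurrence is unchanged by reversing the indices, so the vectors $v_j$ satisfy it. For $2\le j\le n-2$, define
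\begin{equation}\label{uj}
u_j=v_{j+2}-v_{j+1}\equiv v_{j-1}-v_{j-2}\pmod{\mathbb Zv_j}.
\end{equation}
Writing $\wedge$ for the determinant, (\ref{ratio}) gives
\begin{equation}\label{cj}
c_j:=v_j\wedge u_j=x_j(y_{j+2}-y_{j+1})+y_j(x_{j+1}-x_{j+2})\ge\tfrac13x_jy_{j+2}>0.
\end{equation}
Also $v_j\wedge v_{j+1}>0$ for $2\le j\le n-3$, since the slopes $y_j/x_j$ strictly increase in this range.

\subsection{The surface}\label{surface}
For $2\le j\le n-2$, take the parallelogram spanned by $v_j$ and $u_j$ and identify its two $u_j$-sides. This gives a cylinder of area $c_j$, with a marked point on each boundary circle, which depends on $u_j$ only modulo $\mathbb Zv_j$. Let $C_j$ be its interior.

For $2\le j\le n-3$, let $P_j$ be the parallelogram spanned by $v_j$ and $v_{j+1}$. By translations, glue its two $v_j$-sides to the boundary circles of $C_j$, and its two $v_{j+1}$-sides to those of $C_{j+1}$, with vertices going to marked points. The result $Y_j$ is the usual L-shaped translation surface of genus two, with one cone point.

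\emph{All the $Y_j$ are the same surface.} To see this, remove $C_j$ from $Y_{j-1}$. What is left, $C_{j-1}\cup P_{j-1}$, is a torus slit along the vector $v_j$. Its lattice is
$$\langle v_{j-1},\,u_{j-1}+v_j\rangle=\langle v_{j-1},v_{j+1}\rangle .$$
Now remove $C_j$ from $Y_j$. What is left, $P_j\cup C_{j+1}$, is again a torus slit along $v_j$. By (\ref{uj}), its lattice is
$$\langle v_{j+1},\,u_{j+1}-v_j\rangle=\langle v_{j+1},v_{j-1}\rangle .$$
So both surfaces are obtained by sewing the same cylinder into the same slit torus.

Call this surface $X$. It contains all the $C_j$ as maximal cylinders, and for $2\le j\le n-2$ the complement of $\overline{C_j}$ is $\mathbb R^2/\langle v_{j-1},v_{j+1}\rangle$ minus a slit $v_j$. By (\ref{uj}), the construction is symmetric under exchanging the two coordinates, $j$ with $n-j$, and $t$ with $-t$.

There are two more cylinders. We have $v_1=(x_1,0)$, $v_2=(x_2,1)$ and $v_3=(x_3,1)$. So the torus complementary to $C_2$ consists of horizontal circles of length $x_1$, with total height $1$, and the circle at each height in $(0,1)$ meets the slit once. By (\ref{uj}), $C_2$ is spanned by $v_2$ and the horizontal vector $v_1-v_0$. So a horizontal leaf which enters $C_2$ from the slit comes out at the same height, and closes up with length $x_0$. These leaves form one cylinder $C_0$, with core vector $v_0$ and area $c_0=x_0=\area X$. Symmetrically, there is a vertical cylinder $C_n$ of full area $c_n$, with core vector $v_n$.

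Put $C_1=C_{n-1}=\emptyset$. When $C_k\neq\emptyset$, let $\gamma_k$ be its core. For such $k$, (\ref{cj}), the value of $c_0$ and the symmetry give
\begin{equation}\label{areas}
\begin{aligned}
\area(X\setminus C_{k+1})&=v_k\wedge v_{k+2}\le x_ky_{k+2}\le3c_k&&(k\ne n),\\
\area(X\setminus C_{k-1})&=v_{k-2}\wedge v_k\le x_{k-2}y_k\le3c_k&&(k\ne0).
\end{aligned}
\end{equation}

\subsection{The times}
Define $t_j$ by $e^{2t_j}=y_{j+1}/x_{j-1}$ for $1\le j\le n-1$. Put $t_j=-\infty$ for $j\le0$ and $t_j=+\infty$ for $j\ge n$. For $1\le j\le n-2$, (\ref{ratio}) gives
$$e^{2(t_{j+1}-t_j)}=\frac{y_{j+2}}{y_{j+1}}\cdot\frac{y_{n-j+1}}{y_{n-j}}\ge\frac{(j+1)(n-j)}9\ge\frac n9 .$$
Thus
\begin{equation}\label{spacing}
t_{j+1}-t_j\ge G:=\tfrac12\log(n/9).
\end{equation}
By (\ref{areas}), the modulus $m_k(t)$ of a nonempty $C_k$ satisfies
$$\frac1{m_k(t)}=\frac{e^{2t}x_k^2+e^{-2t}y_k^2}{c_k}\le3e^{2(t-t_{k+1})}+3e^{2(t_{k-1}-t)} .$$
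Let $\delta(t)$ be the distance from $t$ to $\{t_1,\dots,t_{n-1}\}$. Then
\begin{equation}\label{mod}
m_k(t)\ge\tfrac16e^{2\delta(t)}\qquad\text{if }t\in[t_j,t_{j+1}]\text{ and }k\in\{j,j+1\}.
\end{equation}

The next lemma leaves no room for an ltd beside these two cylinders.

\begin{lemma}\label{noroom}
Let $0\le j\le n-1$ and $t\in[t_j,t_{j+1}]$. Let $U\subset X$ be open and disjoint from $C_j\cup C_{j+1}$, with polygonal boundary of length $p$ at time $t$. Then $\area U\le p^2$.
\end{lemma}

\begin{proof}
If $j=0$ or $n-1$, then $U$ is empty. If $2\le j\le n-3$, then $U$ lies in the interior of $P_j$, and the plane isoperimetric inequality applies. By symmetry, only $j=1$ remains.

In that case $U$ lies in the torus complementary to $C_2$, and misses the slit. At time $t$ this torus has height $e^{-t}$ and area $x_1=e^{-2t_2}\le e^{-2t}$. So we may assume that $p<e^{-t}$. Then some horizontal circle misses $\partial U$. It meets the slit, so it misses $U$. Cut the torus along this circle to obtain a cylinder. No horizontal circle, and no vertical segment across the cylinder, lies wholly in $U$. Hence each one which meets $U$ also meets $\partial U$. So $U$ lies in the product of the two coordinate projections of $\partial U$, each of which has length at most $p$.
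\end{proof}

\begin{lemma}\label{classify}
Let the parameters be as in \ref{thmA}, and let $G>2b(\nu_0)$. Then every ltd $(\alpha,\ell)$ on the geodesic of $X$ has $\alpha=\gamma_k$ and $\ell\subset[t_{k-1},t_{k+1}]$, for some $k$ with $C_k\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a loop, and let $t\in\ell\cap[t_j,t_{j+1}]$. The modulus of $F(\alpha)$ exceeds $6$. By (\ref{mod}) and \ref{regions}, $\alpha$ crosses neither $C_j$ nor $C_{j+1}$. If $F(\alpha)$ were disjoint from both, then \ref{noroom} would give $a'(\alpha)\le4|\alpha|_t^2$, which is impossible. So $F(\alpha)$ is $C_j$ or $C_{j+1}$. The $C_k$ have different slopes, so the index $k$ is the same for all $t\in\ell$, and the conclusion follows.

Suppose that $\alpha$ is a gap, long, $\nu$-thick and dominant along $\ell$, with $\nu\ge\nu_0$. Both $G$ and the length of $\ell$ exceed $2b(\nu)$. So there is $t\in\ell$ with $\delta(t)>b(\nu)$, say $t\in[t_j,t_{j+1}]$. Name the cylinders $C_j$, $C_{j+1}$ as $C$, $C'$, with $\area C\ge\area C'$. By (\ref{mod}), each of them which is nonempty has modulus greater than $4+4/\nu$. Its core therefore has hyperbolic length less than $\nu$, and is not an interior loop of $\alpha$.

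By (\ref{areas}), $\area X\le4\area C$. So the height $h$ of $C$ satisfies
$$h^2>4\area C\ge a'(\alpha)\ge|\partial\alpha|_t^2 .$$
Hence $\partial\alpha$ does not cross $C$, and $F(\alpha)$ is disjoint from $C$. If $C'\ne\emptyset$, then (\ref{areas}) now gives $a'(\alpha)\le3\area C'$, and the same argument shows that $F(\alpha)$ is disjoint from $C'$. By \ref{noroom},
$$a'(\alpha)\le|\partial\alpha|_t^2\le s(\nu)a'(\alpha).$$
A dominant gap has positive area, so this contradicts $s(\nu)<1$.
\end{proof}

\subsection{Proof of \ref{thmA}}
Take $n$ so large that $G>2b(\nu_0)$, and consider the segment $[t_1-G,t_{n-1}+G]$. Suppose that a chain meets every subsegment of some length $\Delta_0<G$. Then one term contains a time in $[t_1-G,t_1)$, and one contains a time in $(t_{n-1},t_{n-1}+G]$. By \ref{classify}, these terms are $\gamma_0$ and $\gamma_n$, in that order.

Since $n$ is odd, the part of the chain from one to the other has consecutive terms $\gamma_j$, $\gamma_k$ with $j-k$ odd. They intersect, whereas cylinders with adjacent indices are disjoint. So $|j-k|\ge3$. By \ref{classify} and (\ref{spacing}), the break between their segments has length at least $G$. This break lies in our segment and meets no term of the chain, which is a contradiction.

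Finally, the segment has length $T=\log y_n+2G$, which tends to infinity with $n$. Since $y_n\le nM^{(n-3)/2}$, we have $T\le n^2$ for large $n$. Hence $G\ge\frac14\log T-\log3>\frac15\log T$ for large $n$.\qed

\medskip
\noindent\textbf{Remark.} The step of \cite{R3} which the example appears to contradict is Lemma 4.11. There an area bound for enlarged subsurfaces $\beta_i$ is proved for $i=2$, and asserted by analogy for $i\ge3$, when $\partial\beta_{i-1}$ need no longer have bounded length. This is only a pointer, and the disproof does not depend on it.

\section{The proof of Theorem \ref{thmC}}\label{secC}

\subsection{Idea of the proof}
As in \ref{thmB}, it is enough to bound the area left uncovered by the ltd's in one block. We show that a horizontal segment bordering an embedded square always has a definite fraction inside an ltd. In a block of length $D$, this can be applied at a number of successive scales proportional to $D$. The usual argument for porous sets then makes the uncovered area exponentially small.

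We may assume that $K_0\ge1$. Put $\theta=1/(16K_0)$. Call a point \emph{$\rho$-typical} at time $t$ if it is at distance at least $\rho$ from $\Sigma$, and lies in no maximal cylinder of modulus greater than $1$ and area less than $\rho^2$. Cylinders of modulus greater than $1$ do not cross, so there are at most $N$ of them. Thus the points which are not $\rho$-typical have area at most $A\rho^2$, where $A$ depends only on $S$. We write $B(x,\rho)$ for a flat ball at the time under consideration.

\begin{lemma}\label{dich}
If $x$ is $\rho$-typical at time $t$, then one of the following holds.
\begin{itemize}
\item[(i)] $B(x,\rho/2)\subset F(\gamma)$ for a loop $\gamma$ which is $K_0$-flat along $[t-1,t+1]$ and has $a'(\gamma)\ge\rho^2$.
\item[(ii)] $B(x,\theta\rho)$ is an embedded Euclidean disc.
\end{itemize}
\end{lemma}

\begin{proof}
The exponential map at $x$ is a local isometry on the disc of radius $\rho$. If (ii) fails, it identifies two points of norm less than $\theta\rho$. It is then invariant, where defined, under a map $z\mapsto\pm z+z_0$ taking one to the other. The minus sign would contradict local injectivity at their midpoint. So $x$ lies on a closed flat geodesic $\gamma$ of length less than $2\theta\rho$.

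Every boundary point of $F(\gamma)$ is within $\theta\rho$ of $\Sigma$, and so is more than $\rho/2$ from $x$. Thus $F(\gamma)$ contains $B(x,\rho/2)$, and has modulus at least $1/(2\theta)=8K_0$. Its area is at least $\rho^2$ because $x$ is typical. In unit time the modulus changes by a factor at most $e^2<8$.
\end{proof}

Next we find an ltd in any region whose boundary is small compared with its area, however small that area may be.

\begin{lemma}\label{local}
There are $D_1,\nu_0>0$ and $0<2\varepsilon\le u<1$ such that the following holds. Let $J$ be a segment of length $D_1$, and let $Z\subset X$ be open, of area $a>0$. Suppose that $\partial Z$ is covered by at most $2N$ arcs, each of length at most $\varepsilon\sqrt a$ throughout $J$. Then there is an ltd $(\alpha,\ell)$, with $\ell\subset J$ and $a'(\alpha)\ge u^2a$, such that at some time in $J$ the set $F(\alpha)$ contains a ball of radius $u\sqrt a$ centred in $Z$.
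\end{lemma}

\begin{proof}
Rescale so that $a=1$. Let $\Theta$ be the constant of \ref{flat}(b) for sets obtained by adding at most $3N$ points to $\Sigma$. Fix $\rho$ with $(A+\Theta)\rho^2<1$, and put $u=\theta\rho/2$ and $R(\nu)=e^{2\pi\Theta/\nu}$. Choose $\eta(\nu)\le\min(1,r(\nu))$ so small that $p(\nu):=3\Theta R(\nu)^{\Theta+1}\sqrt{\eta(\nu)}$ satisfies
\begin{equation}\label{small}
p(\nu)<u,\qquad e^{2\Delta(\nu)}p(\nu)^2\le s(\nu)u^2 .
\end{equation}
Take $D_1$ and $V$ from \ref{stable}, and put $\nu_0=\min V$. Let $\varepsilon$ be the least of $u/2$ and the numbers $\sqrt{\eta(\nu)}$ for $\nu\in V$. Apply \ref{stable} to $J$ to obtain $\ell$, $\nu$ and $\Gamma$. We work at the midpoint of $\ell$, and omit $\nu$ from the notation.

By (\ref{LA}), each $\gamma\in\Gamma$ has a representative $\gamma^*$ whose intersection with $Z$ has length at most $\sqrt\eta$. Form $\Sigma'$ by adding to $\Sigma$ a point of each $\gamma^*$ and a point of each of the given arcs. Let $f$ be the distance to $\Sigma'$. Either $\gamma^*\subset Z$, or every point of $\gamma^*\cap Z$ is within $\sqrt\eta$ of $\partial Z$. Therefore
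\begin{equation}\label{near}
f\le2\sqrt\eta\quad\text{on }\partial Z\text{ and on each }\gamma^*\cap Z .
\end{equation}
By the choice of $\rho$, some $x\in Z$ is $\rho$-typical and has $f(x)\ge\rho$. In case (i) of \ref{dich} we are done, after intersecting the time interval with $J$. So assume that $B(x,2u)$ is an embedded Euclidean disc.

One of the intervals $(3\sqrt\eta R^i,3\sqrt\eta R^{i+1})$, for $0\le i\le\Theta$, contains no critical value of $f$. Take $w$ in it. The components of $\{f=w\}$ have total length at most $p$, and are cores of annuli of modulus at least $2\pi/\nu$. So those which are essential have hyperbolic length less than $\nu$, and belong to $\Gamma$.

Let $W$ be the component of $\{f>w\}$ containing $x$. It contains $B(x,2u)$, since $w<u$. By (\ref{near}), it lies in $Z$ and misses every $\gamma^*$. An inessential boundary curve of $W$ bounds a disc with at most one puncture. This disc has area at most $p^2<u^2$ by \ref{flat}(a), so it does not contain $W$. Add all these discs to $W$. The resulting surface $\widehat W$ has all its boundary curves in $\Gamma$, and still misses every $\gamma^*$. So it is an annulus, or is isotopic to a gap $\alpha$ of $\Gamma$.

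Now tighten the boundary curves of $\widehat W$ as in \ref{flat}(a). The moving curves are essential and shorter than $u$. They never enter $B(x,u)$, for they would then lie in the disc $B(x,2u)$. So, in the universal cover, a lift of $B(x,u)$ stays on the same side of every lifted boundary curve. If $\widehat W$ were an annulus, we could tighten both curves to the same position, leaving no room between them. Thus $\widehat W$ is a gap $\alpha$, and tightening to the positions which bound $F(\alpha)$ shows that $B(x,u)\subset F(\alpha)$.

Hence $a'(\alpha)\ge u^2$, while $|\partial\alpha|_t\le e^{\Delta(\nu)}p$ along $\ell$. By (\ref{small}) and \ref{stable}, $(\alpha,\ell)$ is ltd.
\end{proof}

From now on $\nu_0$ is the constant just obtained.

\begin{lemma}\label{hole}
There are $c_1\in(0,1)$ and $D_2$ such that the following holds. Let $I$ be a horizontal side of a closed Euclidean square of side $\sigma$, embedded in $X\setminus\Sigma$ at time $t$. Then a subsegment of $I$, of relative length at least $c_1$, lies in $F(\alpha)$ for an ltd $(\alpha,\ell)$ with
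$$\ell\subset[t,\ t+\log(1/\sigma)+D_2],\qquad a'(\alpha)\ge c_1\sigma^2 .$$
\end{lemma}

\begin{proof}
Consider the rectangles of \ref{flat}(c), and measure their widths as fractions of $I$. These fractions sum to $1$. Put $\kappa_i=(\varepsilon^2e^{-D_1})^i/(2N)$. For some $0\le i\le N$, no width lies in $[\kappa_{i+1},\kappa_i)$. Write $\kappa=\kappa_i$. Call a rectangle \emph{wide} if its width is at least $\kappa$, and \emph{narrow} otherwise. Let $Z$ be the interior of the union of the closed wide rectangles, and let $a$ be its area.

Let $h$ be the greatest height, at time $t$, of a wide rectangle. Some rectangle leaving $I$ through the square has width at least $1/(2N)$, so $h\ge\sigma$. Putting $\lambda=\sqrt{\sigma h}$, we have
$$\kappa\sigma^2\le\kappa\lambda^2\le a\le\min(1,\lambda^2).$$
At time $t'=t+\log(\lambda/\sigma)$, the length of $I$ and the greatest height of a wide rectangle both equal $\lambda$. Let $J$ be the segment of length $D_1$ starting at $t'+\log(1/(\varepsilon\sqrt\kappa))$. Since $\sigma\le\lambda\le\kappa^{-1/2}$ and $\kappa\ge\kappa_N$, it lies in the required time interval for a suitable $D_2$.

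The boundary of $Z$ is covered by the vertical sides of the wide rectangles and the horizontal sides of the narrow ones. There are at most $2N$ of these. Throughout $J$, each has length at most $\varepsilon\sqrt\kappa\,\lambda\le\varepsilon\sqrt a$. So \ref{local} gives an ltd $(\alpha,\ell)$ with $\ell\subset J$ and $a'(\alpha)\ge u^2\kappa_N\sigma^2$. At some time in $J$ it also gives a ball $B(x,u\sqrt a)\subset F(\alpha)$ with $x\in Z$.

At that time $x$ is within $\varepsilon\sqrt a\le u\sqrt a/2$ of $I$, because it lies in a closed wide rectangle. The length of $I$ is then at least $\sqrt a$, and at most $e^{D_1}\lambda/(\varepsilon\sqrt\kappa)$. So the ball contains a subsegment of $I$ of length $u\sqrt a/2$. Its relative length is at least $\frac12u\varepsilon\kappa_Ne^{-D_1}$.
\end{proof}

\subsection{Proof of \ref{thmC}}
Consider one block, which we may take to be $[0,D]$. Let $E$ be the set of points lying in no $F(\alpha)$ for which $(\alpha,\ell)$ is ltd, $\ell\subset(0,D)$ and $a'(\alpha)\ge e^{-D}$. We claim that $\area E\le e^{-cD}$ for large $D$, with $c>0$ fixed.

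Fix an integer $L\ge3/c_1$. Put
$$\rho=e^{-D/4},\qquad\sigma=\theta\rho/2,\qquad m=\Bigl\lfloor\frac D{2\log L}\Bigr\rfloor,\qquad\tau_k=2+k\log L .$$
For large $D$, the ltd's supplied by \ref{dich}(i) and \ref{hole} at the times $\tau_0,\dots,\tau_{m-1}$, with these values of $\rho$ and $\sigma$, have $\ell\subset(0,D)$ and $a'(\alpha)\ge e^{-D}$. So their sets $F(\alpha)$ miss $E$. Let $E'$ consist of the points of $E$ which are $\rho$-typical at all these times. Then $\area(E\setminus E')\le mA\rho^2$.

Let $I$ be a horizontal segment which has length $\sigma$ at time $\tau_k$, where $0\le k<m$, and contains a point $x\in E'$. Case (i) of \ref{dich} is excluded at $x$. So $B(x,\theta\rho)$ is an embedded disc, and $I$ is a side of an embedded square. Cut $I$ into $L$ equal parts. By \ref{hole}, one of them misses $E$. Each of the others has length $\sigma$ at time $\tau_{k+1}$, and the argument can be repeated on those which meet $E'$.

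Thus $E'$ occupies at most a fraction $(1-1/L)^m$ of any horizontal segment which has length $\sigma$ at time $\tau_0$. The horizontal flow preserves area, after passing to the orientation double cover if necessary. Averaging over the starting point of the segment gives $\area E'\le(1-1/L)^m$. Hence
$$\area E\le mAe^{-D/2}+(1-1/L)^m\le e^{-cD}$$
for a suitable $c>0$ and all $D$ at least some $D_0$, as claimed.

As in \ref{thmB}, some point $\xi$ is now uncovered in at most a proportion $e^{-cD}$ of the $D$-blocks of $[0,T]$. In each other block choose an ltd with $\xi\in F(\alpha)$ and $a'(\alpha)\ge e^{-D}$. These form the required chain.

If $T$ is large and $D=c^{-1}\log T$, then the number of exceptional blocks is at most $(T/D)e^{-cD}<1$. Every subsegment of length $2D$ contains a block, so the last assertion follows.\qed

\begin{thebibliography}{B-C-M}
\bibitem[B-H]{B-H} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
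\bibitem[B-C-M]{B-C-M} J. Brock, R. Canary and Y. Minsky, The classification of Kleinian surface groups, II: the Ending Lamination Conjecture, \emph{Ann. of Math.} 176 (2012), 1--149.
\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem[G]{G} D. Gabai, Almost filling laminations and the connectivity of ending lamination space, \emph{Geom. Topol.} 13 (2009), 1017--1041.
\bibitem[L-L-R]{L-L-R} C. Leininger, A. Lenzhen and K. Rafi, Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation, arXiv:1312.2305.
\bibitem[M-M]{M-M} H. Masur and Y. Minsky, Geometry of the complex of curves II: hierarchical structure, \emph{Geom. Funct. Anal.} 10 (2000), 902--974.
\bibitem[M-S]{M-S} H. Masur and J. Smillie, Hausdorff dimension of sets of nonergodic measured foliations, \emph{Ann. of Math.} 134 (1991), 455--543.
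\bibitem[Mi]{Mi} Y. Minsky, Harmonic maps, length, and energy in Teichm\"uller space, \emph{J. Differential Geom.} 35 (1992), 151--217.
\bibitem[N]{N} D.-M. Nguyen, On the topology of $\mathcal H(2)$, arXiv:1003.0864.
\bibitem[Raf1]{Raf1} K. Rafi, A characterization of short curves of a Teichm\"uller geodesic, \emph{Geom. Topol.} 9 (2005), 179--202.
\bibitem[Raf2]{Raf2} K. Rafi, Hyperbolicity in Teichm\"uller space, \emph{Geom. Topol.} 18 (2014), 3025--3053; arXiv:1011.6004.
\bibitem[R1]{R1} M. Rees, Views of parameter space: topographer and resident, \emph{Ast\'erisque} 288 (2003).
\bibitem[R2]{R2} M. Rees, The Ending Laminations Theorem direct from Teichm\"uller geodesics, arXiv:math/0404007.
\bibitem[R3]{R3} M. Rees, A connected string of long thick and dominants, arXiv:1209.3953.
\bibitem[St]{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.
\bibitem[W]{W} S. Wolpert, The length spectra as moduli for compact Riemann surfaces, \emph{Ann. of Math.} 109 (1979), 323--351.
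\end{thebibliography}

\end{document}
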